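# Evolution of the color dipole cross section: validity, breakdown and restoration of geometric scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evolve the Bartels–Golec-Biernat–Kowalski dipole cross section with complete splitting functions and determine analytically how far it keeps geometric scaling. A Laplace-space identity gives an input-independent upper bound on the scale derivative of the gluon distribution. From it we prove that, for every regular non-negative input, the cross section tends to the Golec-Biernat–Wüsthoff curve as $x\to0$. The convergence is uniform in the dipole size, with an error of at most $(c_*+o(1))\sigma_0/\ln\ln(1/x)$, and the constant $c_*\simeq0.27$ is attained. This holds for gluonic evolution at leading and next-to-leading order, and for quark–gluon evolution at leading order. The limit is not approached steadily. For a recently used parameter set, scaling holds to within $0.0031\,x^{-0.21}\sigma_0$ at HERA. Near $x=2\times10^{-18}$ it is violated by more than $\sigma_0/4$, and the saturation scale cannot be continuous in $x$.

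## 1. Introduction

At small Bjorken $x$, deep inelastic scattering can be described through the $q\bar q$ component of the virtual photon. The cross section is an average over the transverse size $r$ of the pair [1],

$$\sigma^{\gamma^*p}_{L,T}=\sum_f\int d^2\mathbf r\int_0^1dz\,|\Psi_{L,T}|^2\,\sigma_{\rm dip}(x,r).\tag{1}$$

Golec-Biernat and Wüsthoff (GBW) [2] chose

$$\sigma_{\rm dip}=\sigma_0(1-e^{-u}),\qquad u=r^2Q_s^2(x)/4.\tag{2}$$

The dependence on $u$ alone is called geometric scaling [3]. Bartels, Golec-Biernat and Kowalski (BGK) [4] brought in DGLAP evolution by writing

$$\sigma_{\rm dip}=\sigma_0(1-e^{-\Omega}),\qquad \Omega=\frac{\pi^2r^2\alpha_s(\mu^2)\,xg(x,\mu^2)}{3\sigma_0},\qquad \mu^2=\frac C{r^2}+\mu_0^2 .\tag{3}$$

Whether Eq. (3) still scales has been studied through plots and approximations. Golec-Biernat and Sapeta [5] found scaling for $rQ_s\ge1$ in their fits. Boroun [6] solved the evolution by a Laplace transform, keeping the $1/s$ terms of the gluon kernel at leading order (LO) and next-to-leading order (NLO). From curves at $x=10^{-3}$ and $10^{-5}$, that paper concluded that the saturation scale and scaling survive for $rQ_s\ge0.2$.

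Two analytic studies treat the linear evolution. Kwieciński and Staśto [7] imposed scaling on a prescribed critical line and estimated its violation above that line. Caola and Forte [8] argued by a saddle point that DGLAP evolution generates approximate scaling from generic inputs. None of these works bounds the error for Eq. (3).

In this paper we keep the complete kernels and bound the distance

$$\Delta(x)=\sup_r\left|\sigma_{\rm dip}/\sigma_0-(1-e^{-u})\right|.$$

Section 2 derives the gluon inequality, Eq. (12), and the general scaling law, Eq. (19). Section 3 treats the input of Ref. [6] at finite $x$, where we find both a range of accurate scaling and a range where scaling fails.

## 2. Method

Let $Y=\ln(1/x)$, $t=\ln(\mu^2/\Lambda^2)$ and $\rho=C/(\mu_0^2r^2)$, so that $t=t_0+\ln(1+\rho)$. We define

$$\xi=\int_{t_0}^t\frac{3\alpha_s}{\pi}dt',\qquad H(Y,\xi)=\frac{\alpha_s(\mu^2)}{\alpha_s(\mu_0^2)}\,xg(x,\mu^2).$$

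Then

$$\Omega=\frac{\kappa H}{\rho},\qquad \kappa=\frac{\pi^2C\alpha_s(\mu_0^2)}{3\sigma_0\mu_0^2}.\tag{4}$$

Put $\beta_0=11-2n_f/3$ and $b=12/\beta_0$. The one-loop coupling gives $\xi=b\ln(t/t_0)$. At one or two loops, $\xi=b\ln t+O(1)$ and $d\xi/dt\sim b/t$.

We consider three evolutions, each with complete splitting functions and fixed $n_f$:

- **(A)** the gluonic equation at LO;
- **(B)** the gluonic equation at NLO, with a one- or two-loop coupling;
- **(C)** the coupled quark-singlet and gluon equations at LO.

An input $f(Y)$, meaning $xg$ or $x\Sigma$ at $\mu_0^2$, is called *regular* if it is non-negative, bounded near $Y=0$, locally Lipschitz for $Y>0$, and satisfies

$$Yf'(Y)\le M(1+Y)f(Y)\tag{5}$$

for some $M$. This class contains $x^{-\lambda}(1-x)^{C_g}$ for every real $\lambda$ and every $C_g\geq0$, and it is closed under sums and products. The gluon input $H_0$ is assumed not to vanish identically.

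All functions are zero at negative arguments, and $*$ is convolution in $Y$. The letter $c$ denotes positive constants independent of $x$ and $r$.

### The complete LO kernel

With $z=e^{-\upsilon}$, the emission density $zP_{gg}(z)/6$ is

$$p(\upsilon)=\frac{(1-z+z^2)^2}{1-z}=q+w,\qquad q=1-z,\qquad w=\frac{z^2}{1-z}+z^2(1-z).$$

In the equation for $H$, the running of $\alpha_s$ cancels the term $\frac12\beta_0\,\delta(1-z)$ of $P_{gg}$. Case (A) becomes

$$\partial_\xi H=\mathcal LH\equiv q*H-\tfrac56H-\int_0^\infty w(\upsilon)\,[H(Y)-H(Y-\upsilon)]\,d\upsilon .\tag{6}$$

In Laplace space $\mathcal L$ is multiplication by

$$\chi(s)=\frac1s-\frac2{s+1}+\frac1{s+2}-\frac1{s+3}-\Psi(s+1)-\gamma_E=\frac1{s(s+1)}-\frac56-\phi(s),\tag{7}$$

where $\Psi$ is the digamma function and $\phi(s)=\int_0^\infty w\,(1-e^{-s\upsilon})\,d\upsilon$. The LO Bessel kernel of Ref. [6] results from replacing $\chi$ by $1/s-\beta_0/12$.

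We use the Lévy–Khintchine theorem [9] in the following form. Let $\ell\ge0$ be bounded away from the origin, with $\upsilon\ell$ bounded near it. Then $\exp\int(e^{-s\upsilon}-e^{-\upsilon})\ell\,d\upsilon$ is the Laplace transform of a positive measure on $[0,\infty)$.

In particular, $e^{\xi\chi}$ is the transform of a positive kernel $K_\xi$. Also $e^{-\xi\phi}$ is the transform of a probability law $S_\xi$, whose mean is $(\pi^2/6-31/36)\xi<0.784\,\xi$. The exact solution is

$$H=K_\xi*H_0=\sum_{n\ge0}H^{(n)},\qquad H^{(n)}=e^{-5\xi/6}\frac{\xi^n}{n!}\,q^{*n}*S_\xi*H_0 .\tag{8}$$

The series converges because $q^{*n}\le\upsilon^{n-1}/(n-1)!$. Probabilistic solutions of this kind are known from Monte Carlo work [10].

The solution is nondecreasing in $Y$ in two situations.

(i) $H_0$ is nondecreasing. This is clear from Eq. (8).

(ii) $H_0\ge0$ is arbitrary and $\xi\ge16/9$. Here $\upsilon p\ge9/16$, so $\ell=\xi p-1/\upsilon\ge0$. Since $\int(e^{-s\upsilon}-e^{-\upsilon})\,d\upsilon/\upsilon=-\ln s$, the function $se^{\xi\chi}$ is the transform of a positive measure. Thus $K_\xi$ is itself nondecreasing.

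### An input-independent bound on the gluon

Differentiating $e^{\xi\chi}$ in $s$ gives $\upsilon K_\xi=\xi(\upsilon p)*K_\xi$, the standard identity for infinitely divisible laws [9]. Hence

$$YH=\xi\,(\upsilon p)*H+K_\xi*(YH_0).\tag{9}$$

Let $N=\xi\,(q*H)/H$. Because $\xi\,q*H^{(n)}=(n+1)H^{(n+1)}$, $N$ is the mean of $n$ with the weights $H^{(n)}/H$. In the same way,

$$\xi^2\,\frac{q*q*H}{H}=\langle n(n-1)\rangle\ge N^2-N .$$

Direct integration gives $q*q=\upsilon(1+z)-2(1-z)$, so

$$\upsilon p-q*q-2q=\upsilon(w-2z)\ge-2\upsilon z .$$

For nondecreasing $H$ we have $(\upsilon z)*H\le H$. Multiplying Eq. (9) by $\xi/H$, we obtain

$$\xi Y\ge N^2-N+2\xi N-2\xi^2+\xi\,\frac{K_\xi*(YH_0)}H.\tag{10}$$

In situation (i), $YH_0\ge q*H_0$, so the last term is at least $N$. In situation (ii) we drop it. Completing the square gives

$$N+\xi\le\sqrt{\xi Y+3\xi^2}+d,\tag{11}$$

with $d=0$ in (i) and $d=\frac12$ in (ii). The integral in Eq. (6) is non-negative in both situations. Therefore, wherever $H>0$,

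$$\boxed{\ \frac{\partial\ln(\alpha_s\,xg)}{\partial\xi}\le\sqrt{3+\frac Y\xi}-\frac{11}6+\frac d\xi\ }\tag{12}$$

No parameter of the input appears. For the unintegrated gluon $f(x,k_t^2)=\partial\,xg/\partial\ln\mu^2|_{\mu^2=k_t^2}$ of Ref. [6], this reads

$$f\le\frac{3\alpha_s}{\pi}\left[\sqrt{3+Y/\xi}-\frac{11}6+\frac{\beta_0}{12}+\frac d\xi\right]xg .$$

At large $Y/\xi$, the leading terms of Eq. (12) are the derivative of the double asymptotic scaling exponent $2\sqrt{\xi Y}-11\xi/6$ [11]. That familiar solution therefore sets a ceiling for all positive inputs.

Equation (12) is analogous to the Li–Yau inequality for diffusion equations [12]. It differs from the DGLAP speed limit of Ref. [13], which is a lower bound on an average over $x$.

### A two-sided bound, with NLO terms and quarks

We now show, for regular inputs in cases (A)–(C), that for every $\varepsilon>0$ there are $c$ and $\xi_1$ with

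$$|\partial_\xi\ln H|\le(1+\varepsilon)\sqrt{Y/\xi}+c\,\xi\qquad(\xi\ge\xi_1,\ Y\ge1).\tag{13}$$

Every nondecreasing $F\ge0$ obeys $1*F\le YF$ and $1*F\le q*F+F$. We use both facts repeatedly.

*Case (A).* The upper bound is Eq. (12). For the lower bound, let $DF=(YF)'$. In Laplace space $D=-s\partial_s$, so $D$ obeys the Leibniz rule on convolutions.

We have $DK_\xi=\xi(\upsilon p)'*K_\xi$, where $(\upsilon p)'$ is $\delta(\upsilon)$ plus a bounded function. Equation (5) gives $DH_0\le c(1+Y)H_0$. It follows that $DH\le c\,\xi(1+Y)H$, and so

$$0\le\partial_Y\ln H\le c\,\xi\qquad(Y\ge\tfrac12).\tag{14}$$

We apply this for $\upsilon<\frac12$ in Eq. (6), where $w\le c/\upsilon$. On $\upsilon>\frac12$, $w$ is integrable. The result is

$$\mathcal LH\ge q*H-c\,\xi H,\tag{15}$$

which completes case (A).

*Case (B).* The generator is $\mathcal L+a\mathcal L_1$, with $a=\alpha_s/2\pi$. The operator $\mathcal L_1$ has a symbol $\chi_1$ and the emission density $p_1=zP^{\rm NLO}_{gg}/6$. The $\delta(1-z)$ term and the two-loop running only add constants to $\chi_1$.

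We need two properties of the known $\overline{\rm MS}$ function [14]:

- $|p_1|\le c_1p$ for some constant $c_1$;
- $(\upsilon p_1)'$ is a multiple of $\delta(\upsilon)$ plus a locally integrable function that is bounded at infinity.

Both follow from its end-point behavior. It is smooth for $\upsilon>0$, with $p_1={\rm const}/\upsilon+O(\ln\upsilon)$ as $\upsilon\to0$ and $p_1={\rm const}+O(\upsilon^2e^{-\upsilon})$ as $\upsilon\to\infty$. These expansions may be differentiated.

The integral $\zeta=\int a\,d\xi$ is bounded. We write the evolution exponent as

$$\xi\chi+\zeta\chi_1=\xi'\chi+\zeta(\chi_1+c_1\chi),\qquad \xi'=\xi-c_1\zeta .$$

The last term has a non-negative emission density, so it generates a positive kernel $K'$. Thus $H=K_{\xi'}*(K'*H_0)$ is a case (A) solution with a non-negative input, and Eqs. (11) and (12) apply with $\xi'$.

The proof of Eq. (14), and hence of Eq. (15), goes through by the second property of $p_1$. Finally, Eqs. (11) and (14) give

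$$|\mathcal L_1H|\le c\,(1*H+\xi H)\le c\,(\sqrt{Y/\xi}+\xi)H .$$

Since $a\to0$ and $\xi'/\xi\to1$, Eq. (13) follows.

*Case (C).* With $F=\alpha_s\,x\Sigma/\alpha_s(\mu_0^2)$, the equations are

$$\partial_\xi H=\mathcal LH+k_{gq}*F,\qquad \partial_\xi F=\mathcal L_qF+k_{qg}*H,$$

$$k_{gq}=\tfrac29[1+(1-z)^2],\qquad k_{qg}=\tfrac{n_f}6\,z\,[z^2+(1-z)^2].$$

The operator $\mathcal L_q$ is obtained from Eq. (6) by removing $q$, replacing $5/6$ by $\beta_0/12$, and replacing $w$ by $w_q=\frac29z(1+z^2)/(1-z)$. It generates a positive kernel $K^q_\xi$.

We expand in the number $j$ of quark–gluon conversions, as in Ref. [10]. Let $\theta$ be the fraction of the interval $\xi$ spent as a gluon. Put $k=k_{gq}*k_{qg}$ and $E_\theta=K_{\theta\xi}*K^q_{(1-\theta)\xi}$. Then

$$H=K_\xi*H_0+\sum_{j\ge1}\int_0^1H_{j\theta}\,d\theta,$$

$$H_{2n,\theta}=\frac{\xi^{2n}\theta^n(1-\theta)^{n-1}}{n!\,(n-1)!}\,E_\theta*k^{*n}*H_0,\qquad 
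H_{2n+1,\theta}=\frac{\xi^{2n+1}\theta^n(1-\theta)^n}{(n!)^2}\,E_\theta*k^{*n}*k_{gq}*F_0 .$$

Every $H_{j\theta}$ contains the nondecreasing factor $k_{gq}$. It is therefore $K_{\theta\xi}$ acting on a nondecreasing input. Equation (12) and $\mathcal L_qH_{j\theta}\le0$ give

$$\xi\partial_\xi H_{j\theta}=[\,j+\theta\xi\mathcal L+(1-\theta)\xi\mathcal L_q\,]H_{j\theta}\le(j+\sqrt{\xi Y})H_{j\theta}.$$

The term $j=0$ is covered by case (A).

To bound the mean of $j$, note that $k$ is bounded. The explicit coefficients and Eq. (11) give

$$j^2H_{j+2,\theta}\le4\xi^2\theta\;k*H_{j\theta}\le c\,\xi(\sqrt{\xi Y}+\xi)H_{j\theta}.$$

Summing over $j$ and integrating over $\theta$ yields $\langle(j-2)_+^2\rangle\le c\,\xi(\sqrt{\xi Y}+\xi)$. Hence $\langle j\rangle\le\varepsilon\sqrt{\xi Y}+c\,\xi$, which proves the upper bound in Eq. (13).

For the lower bound, $Dk_{gq}\le c\,k_{gq}$ and $Dk_{qg}\le k_{qg}$. Also $(\upsilon w_q)'$ is a multiple of $\delta(\upsilon)$ plus a bounded function. The Leibniz rule then gives

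$$DH\le c\,[\xi(1+Y)+\langle j\rangle]H\le c\,\xi(1+Y)H .$$

So Eqs. (14) and (15) hold again, and $\partial_\xi H\ge\mathcal LH$ completes the proof.

### Minimal growth at small $x$

In cases (A) and (C) we set $\xi'=\xi$. In all three cases, $H$ is at least any single term of Eq. (8) taken at $\xi'$, with the input $K'*H_0$ in case (B).

The input has an integral of at least $c$ over a fixed interval $[0,y_0]$. In case (B) this is uniform because $\zeta$ is bounded. By Markov's inequality, $S_{\xi'}$ has mass at least $\frac12$ in $[0,2\xi']$. Since $q=1*e^{-\upsilon}$, Jensen's inequality gives $q^{*n}(y)\ge(y-n)^{n-1}/(n-1)!$ for $y\ge n$. Therefore

$$H\ge c\,e^{-5\xi'/6}\,\frac{\xi'^{\,n}(Y-y_0-2\xi'-n)^{n-1}}{n!\,(n-1)!}.$$

We choose $n=\lceil\sqrt{\xi'Y}\rceil$ and use Stirling's formula. Uniformly for $\xi'$ bounded away from zero and $\xi=O(\ln Y)$,

$$\ln H\ge2\sqrt{\xi'Y}-O(\ln Y).\tag{16}$$

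### The saturation scale and the scaling law

Fix a largest dipole size $r_1$. It is arbitrary in cases (A) and (C). In case (B) we take it small enough that $\xi'\ge1$ for $r\le r_1$. Let

$$t_*=\sqrt{2bY\ln Y},$$

fix $0<\eta<1$, and let $Y\to\infty$.

First take $r\le r_1$ and $t\le(1-\eta)t_*$. Equation (4) gives $\ln\Omega\ge\ln H-t-c$. For $t\le\sqrt Y$ we have $t=o(\sqrt{\xi'Y})$ uniformly, because $\xi'$ is bounded below and grows like $b\ln t$. For $t\ge\sqrt Y$ we have $2\sqrt{\xi'Y}\ge(1-o(1))t_*$. In both ranges Eq. (16) yields

$$\ln\Omega\ge c\sqrt Y .\tag{17}$$

Next take $t\ge(1-\eta)t_*$, and define

$$\gamma=\frac{\partial\ln H}{\partial\ln\rho}=\frac{\rho}{1+\rho}\,\frac{d\xi}{dt}\,\partial_\xi\ln H .$$

By Eq. (13), for large $Y$,

$$|\gamma|\le\frac{1+2\varepsilon}{t}\sqrt{\frac{bY}{\ln t}}+\frac{c\ln t}{t}\le\frac{1+3\varepsilon}{(1-\eta)\ln Y}\equiv e_Y .\tag{18}$$

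Since $\partial\ln\Omega/\partial\ln r^2=1-\gamma$, the equation $\Omega=1$ has exactly one root $r_s\le r_1$. We define $Q_s=2/r_s$, which matches the normalization of Eq. (2).

Throughout the second region, $\Omega$ lies between $u^{1+e_Y}$ and $u^{1-e_Y}$. Moreover $|\partial_\nu\exp(-u^\nu)|\le c_*/\nu$, where

$$c_*=\max_{v>0}\,v|\ln v|e^{-v}\simeq0.270 .$$

In the first region, both $\Omega$ and $u$ exceed $e^{c\sqrt Y}$, so its contribution to $\Delta$ is negligible. Since $\varepsilon$ and $\eta$ are arbitrary, we reach the main result.

**For every regular input, in each of the cases (A), (B) and (C), the saturation radius is unique at sufficiently small $x$, and**

$$\boxed{\ \sup_{r\le r_1}\left|\frac{\sigma_{\rm dip}(x,r)}{\sigma_0}-\left(1-e^{-r^2Q_s^2/4}\right)\right|\le\frac{c_*+o(1)}{\ln\ln(1/x)}\ }\tag{19}$$

The proof also gives $\ln(Q_s^2/\Lambda^2)\ge(1-o(1))t_*$. For all $r<r_s$ it gives the relative statement $|\ln\Omega/\ln u-1|\le(1+o(1))/\ln Y$.

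In cases (A) and (C), we may take $r_1=\infty$ if $xg(x,\mu_0^2)$ stays bounded away from zero as $x\to0$. Indeed, for $r\ge r_1$ we have $\xi\ge c\rho$ and $H\ge H^{(1)}\ge c\,\xi Y$, so $\Omega\ge cY$.

### The bound is attained

Take case (A) with a bounded regular input, for example $\lambda\le0$. For $0<y\le1$, Eq. (8) gives

$$\sum_ny^nH^{(n)}\le c\sum_n\frac{(y\xi Y)^n}{(n!)^2}\le c\,e^{2\sqrt{y\xi Y}} .$$

At $y=1$ this shows that $\ln(Q_s^2/\Lambda^2)=(1+o(1))t_*$, confirming the double-logarithmic estimate in Ref. [15].

For $y<1$, Jensen's inequality gives $y^N\le\langle y^n\rangle$. Together with Eq. (16),

$$N\ln(1/y)\ge2(1-\sqrt y)\sqrt{\xi Y}-O(\ln Y).$$

Letting $Y\to\infty$ and then $y\to1$, we find $N\ge(1-o(1))\sqrt{\xi Y}$ for $t\sim t_*$. Equations (15) and (18) then give $\gamma=(1+o(1))/\ln Y$ there. Thus, at fixed $u$,

$$\Omega=u^{\,1-(1+o(1))/\ln Y},$$

and Eq. (19) is an equality. Neither the rate nor the constant can be improved.

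## 3. Results

We now specialize to case (A) with $H_0=A_gx^{-\lambda}(1-x)^{C_g}$, where $\lambda>0$ and $C_g>1$.

The normalized tilted kernel $e^{-\xi\chi(\lambda)}e^{-\lambda\upsilon}K_\xi$ is the law of a random variable $X_\xi$. This variable is a sum of Poisson-distributed jumps with intensity $\xi e^{-\lambda\upsilon}p(\upsilon)$. Let $Z$ be independent of it, with ${\rm Prob}(Z\le y)=(1-e^{-y})^{C_g}$. Equation (8) becomes

$$\Omega=\frac{\kappa A_g}{\rho}\,x^{-\lambda}\left(\frac t{t_0}\right)^m{\rm Prob}(Z+X_\xi\le Y),\qquad m=b\chi(\lambda).\tag{20}$$

For $0<\varepsilon<\min(\lambda,1)$, Chernoff's bound shows that the probability differs from one by at most $c\,x^{\varepsilon}e^{c\xi}$. Hence, as $x\to0$,

$$Q_s^2\sim\frac{4\pi^2\alpha_s(\mu_0^2)A_g}{3\sigma_0}\,x^{-\lambda}\left(\frac{\lambda Y}{t_0}\right)^m,\qquad \Delta(x)=\frac{c_*|m|+o(1)}{\lambda Y}.\tag{21}$$

For the second relation, Eq. (20) gives $\ln(\Omega/u)\simeq-m\ln u/(\lambda Y)$ when $|\ln u|\le\sqrt Y$. Equations (17) and (18) make the remaining range negligible. A scaling-violation factor of the type $t^m$ was obtained approximately in Ref. [7].

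Equation (20) also decides when larger dipoles always have larger cross sections. The probability decreases with $\xi$, so $\gamma\le m\rho/[(1+\rho)t]$. It also tends to one as $x\to0$ at fixed $\rho$. Therefore **$\sigma_{\rm dip}$ is nondecreasing in $r$ at every $x$ if and only if**

$$m\le m_c\equiv\min_{\rho>0}\,(1+1/\rho)\,t .\tag{22}$$

The minimum lies at $\rho=t$, so $m_c$ is the root above one of $m_c-\ln m_c=1+t_0$.

For the numbers below we use the set-up of Ref. [6], shown in Table I. The input is placed at $\mu_0^2$, and we use the one-loop coupling with $n_f=4$ and $\alpha_s(M_Z^2)=0.1166$. The fits of Ref. [5] use a different starting scale and $\Lambda$. Every number here is an evaluation of the displayed formulas, with no numerical evolution.

**Table I.** Parameters of Ref. [6], followed by the derived $t_0$ and $\kappa$.

| $\mu_0^2$ [GeV$^2$] | $C$ | $\sigma_0$ [mb] | $A_g$ | $\lambda$ | $C_g$ | $t_0$ | $\kappa$ |
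|---|---|---|---|---|---|---|---|
| 1.73 | 0.38 | 22.40 | 1.35 | 0.079 | 5.6 | 4.455 | $4.252\times10^{-3}$ |

The threshold is $m_c\simeq7.46$, which corresponds to $\lambda\simeq0.143$. Table I has $\chi(\lambda)=10.838$ and $m\simeq15.6$, so it violates the condition (22).

### Scaling in the HERA range

Following Ref. [5], we use here the frozen scale $Q_0^2(x)=4\pi^2\alpha_s(\mu_0^2)H_0/(3\sigma_0)$. With $u_0=r^2Q_0^2/4$,

$$\Omega-u_0=\kappa(H-H_0)/\rho .$$

Put $\bar\alpha=b/t_0=0.3232$, so that $\xi\le\bar\alpha\ln(1+\rho)$.

For the upper bound, $H_0(Y-\upsilon)\le e^{-\lambda\upsilon}H_0(Y)$ and $q$ is increasing. Thus

$$\mathcal LH_0\le H_0\left[\frac{1-e^{-\lambda Y}}{\lambda(1+\lambda)}-\frac56\right]\le A_g\left[10.9\,e^{\lambda Y}-11.73\right]_+\le1.67\,A_g\,e^{0.21Y}.$$

The last ratio is largest at $Y\simeq6.9$. Now $\partial_\xi H=K_\xi*\mathcal LH_0$ and $\chi(0.21)\simeq2.95<1/\bar\alpha$. It follows that $\partial_\xi H\le1.67A_ge^{0.21Y+\xi/\bar\alpha}$. Integrating in $\xi$ gives

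$$\Omega-u_0\le1.67\,\kappa\bar\alpha A_g\,x^{-0.21}<0.0031\,x^{-0.21}.$$

For the lower bound, take $x\le10^{-2}$. Then $H_0(Y-\upsilon)\ge(1-0.53\,\upsilon)H_0(Y)$. For $\upsilon\le2$ this holds because $(\ln H_0)'<0.53$ above $Y=2.6$, and for $\upsilon>2$ the right side is negative. The term $n=0$ of Eq. (8) then gives

$$H/H_0\ge e^{-5\xi/6}(1-0.53\times0.784\,\xi)\ge1-1.25\,\xi .$$

Hence $u_0-\Omega\le1.25\,\kappa\bar\alpha H_0<0.0024\,x^{-\lambda}$. Combining the two bounds, for **all** $r$ and all $x\le10^{-2}$,

$$\boxed{\ \left|\sigma_{\rm dip}/\sigma_0-\left(1-e^{-r^2Q_0^2/4}\right)\right|\le0.0031\,x^{-0.21}\ }\tag{23}$$

The right side is below $0.022$ for $x\ge10^{-4}$ and below $0.057$ for $x\ge10^{-6}$. It is an absolute bound, so it allows the relative violations at small $rQ_s$ seen in Refs. [5, 6].

### Breakdown between the two regimes

Define, for $y\geq0$,

$$T(a,y)=\sum_{n\ge1}\frac{a^n}{n!}\Big(1-e^{-y}\sum_{k<n}\frac{y^k}{k!}\Big),$$

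and set $T=0$ for $y<0$. Consider a Poisson number, with mean $a$, of exponential jumps of rate $\lambda$. Their sum is at most $y/\lambda$ with probability $e^{-a}[1+T(a,y)]$.

We take $Y=40.8$, that is $x\simeq1.9\times10^{-18}$. There $\lambda Y=3.2232$ and $\kappa A_gx^{-\lambda}=0.14413$.

*Upper bound at $\rho=1$*, where $\xi=0.20824$. In Eq. (20) we discard $Z$ and the jumps generated by $w$. The jumps generated by $q$ have mean number $a=\xi/[\lambda(1+\lambda)]=2.443$. Each is stochastically larger than an exponential of rate $\lambda$, because $q$ increases. Also $\xi\chi(\lambda)-a=-0.1861$.

The terms of $T(2.443,3.23)$ are $2.346$, $2.485$, $1.522$, $0.600$, $0.163$, $0.032$ and $0.005$, with a remainder below $0.001$. Thus

$$\Omega(\rho=1)<0.14413\times0.8303\times8.16<0.98 .\tag{24}$$

*Lower bound at $\rho=6$*, where $\xi=0.52188$. Replacing $q$ by $1$ only adds jumps. They become exponential, with mean number $a=\xi/\lambda=6.606$, and $\xi\chi(\lambda)-a=-0.9500$.

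Let $W$ be $Z$ plus the jumps generated by $w$. Its mean obeys

$$\langle W\rangle\le\Psi(C_g+1)+\gamma_E+0.784\,\xi<2.8 .$$

The probability in Eq. (20) is at least $e^{-a}\langle T(a,\lambda(Y-W))\rangle$.

The function $T(a,\cdot)$ is convex on $(-\infty,\lambda Y]$. Its slope jumps upward at zero. For $y>0$, $\partial_y^2T$ has the sign of the mean of $a/(n+2)-1$ with the weights $(ay)^n/[n!(n+1)!]$. These weights give $\langle n(n+1)\rangle=ay<21.4$, so $\langle n\rangle<4.2<a-2$. That mean is therefore positive by Jensen's inequality.

A second use of Jensen's inequality bounds the probability below by $e^{-a}T(a,3)$. The first nine terms of $T(6.606,3)$ are $6.28$, $17.47$, $27.71$, $27.99$, $19.37$, $9.69$, $3.65$, $1.07$ and $0.25$. Thus

$$\Omega(\rho=6)>\tfrac16\times0.14413\times0.3867\times113.4>1.05 .\tag{25}$$

Equations (24) and (25) have three consequences.

1. A dipole of size $0.19\ {\rm GeV}^{-1}$ has a larger cross section than one of size $0.47\ {\rm GeV}^{-1}$. Since $\Omega$ runs from $0$ to $\infty$ with $r$, the equation $\Omega=1$ has at least three roots.

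2. No choice of $Q_s$ brings Eq. (2) within $\sigma_0/4$ of both points. If $u$ is the scaling variable at $\rho=1$, the first point would need $u<2.1$ and the second $u>3$.

3. No root of $\Omega=1$ is continuous on $0<x\le10^{-2}$. To see this, note that $\Omega$ increases strictly with $Y$, so a continuous root $\rho_s(Y)$ would be injective and hence monotone. It starts below $1$, by the bound on $\Omega-u_0$, and tends to infinity, by Eq. (17). It would therefore reach $\rho=1$ before $\rho=6$. But Eqs. (24) and (25) place these two events above and below $Y=40.8$, respectively.

In conclusion, the complete splitting functions allow the scaling of the BGK cross section to be bounded analytically. The gluon obeys the input-independent inequality (12). For every regular input the GBW form emerges as $x\to0$, with the optimal universal rate (19). For the parameters of Ref. [6], scaling holds at HERA with the explicit error (23), fails near $x=2\times10^{-18}$, and is then restored at the rate (21).

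These are statements about the BGK model at fixed order. The breakdown and the restoration occur far beyond collider energies, where small-$x$ resummation and nonlinear evolution would modify the model. Quark mixing at NLO is not covered.
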